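\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\pfclaim}[1]{\smallskip\noindent{\bf Proof of Claim #1:}}
\newcommand{\claimdone}{\ $\Box$\medskip}
\def\G{{\mathcal G}}
\def\C{{\mathcal C}}
\def\P{{\mathcal P}}
\def\Q{{\mathcal Q}}

\begin{document}
\title{Packing and Covering Strong Immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An immersion of a graph $H$ is strong if none of its paths passes through a branch vertex.
We prove that every $\max\{\Delta(H),4\}$-edge-connected graph has either $k$ edge-disjoint strong immersions of $H$ or a set of at most $f_H(k)$ edges meeting all strong immersions of $H$.
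The connectivity is optimal for every complete graph on at least five vertices, so, in contrast with ordinary immersions, no absolute constant suffices.
No connectivity is needed if the host graph has bounded tree-width, if $H$ is planar and subcubic, or if each edge may be used by two of the $k$ strong immersions.
In particular, strong immersions of every graph have the half-integral edge-Erd\H{o}s-P\'osa property.
\end{abstract}

\section{Introduction}

All {\em graphs} considered here are finite and loopless, and they may have parallel edges.
If a graph has no large collection of disjoint subgraphs of a given kind, one would like a small hitting set as an explanation.
Erd\H{o}s and P\'osa \cite{ep} showed that there is always such an explanation for cycles, and Robertson and Seymour \cite{rsV} showed that there is one for $H$-minors exactly when $H$ is planar.
We study the version for edges.
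A family of subgraphs has the {\em edge-Erd\H{o}s-P\'osa property} in a class of graphs if there is a function $f$ such that, for all $k$, each graph in the class has $k$ edge-disjoint members of the family or has at most $f(k)$ edges that together meet every member.

The containment relation suited to this setting is immersion.
An {\em $H$-immersion} in $G$ is a pair $(\pi_V,\pi_E)$, where $\pi_V:V(H)\to V(G)$ is injective and $\pi_E$ assigns pairwise edge-disjoint paths of $G$ to the edges of $H$, the path for an edge $uv$ having ends $\pi_V(u)$ and $\pi_V(v)$.
The vertices in the image of $\pi_V$ are the {\em branch vertices}.
The immersion is {\em strong} if no branch vertex is an internal vertex of any of the paths.

For ordinary immersions much is known.
Liu \cite{l-imm} proved that for every $H$, the $H$-immersions have the edge-Erd\H{o}s-P\'osa property in 4-edge-connected graphs and in Eulerian graphs.
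Kakimura and Kawarabayashi \cite{kk} proved it in 4-edge-connected graphs when $H$ is complete, and showed that 3-edge-connectivity is insufficient.
Giannopoulou, Kwon, Raymond and Thilikos \cite{gkrt} proved it in all graphs when $H$ is connected, planar and subcubic, and in graphs of bounded tree-cut width when $H$ is connected.

To our knowledge, no corresponding theorem was known for strong immersions.
The two relations can be far apart.
A long path whose edges have large multiplicity contains an immersion of any given graph, but it has no strong immersion of a triangle.
So a graph with no large packing of strong immersions can have arbitrarily many vertices that no small edge-cut separates, which is impossible for ordinary immersions.

We determine how much edge-connectivity strong immersions require in terms of the maximum degree $\Delta(H)$.

\begin{theorem}\label{main conn}
Let $H$ be a graph and $k$ a positive integer.
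There is an integer $f$ with the following property.
If each component of a graph $G$ is $\max\{\Delta(H),4\}$-edge-connected, then $G$ has $k$ edge-disjoint strong $H$-immersions, or there is a set $F$ of at most $f$ edges such that $G-F$ has no strong $H$-immersion.
\end{theorem}

\begin{theorem}\label{main sharp}
For all integers $t\geq 5$ and $N \geq 1$, there is a $(t-2)$-edge-connected graph $G$ with no two edge-disjoint strong $K_t$-immersions such that $G-F$ has a strong $K_t$-immersion for every set $F$ of at most $N$ edges.
If $t$ is even, then $G$ can be chosen to be Eulerian.
\end{theorem}

Thus the exact threshold for $K_t$ is $t-1$ when $t \geq 5$, and the above theorems of \cite{kk,l-imm} become false for strong immersions.
We derive Theorem \ref{main conn} from a result that has no connectivity hypothesis.

\begin{theorem}\label{main tw}
Let $H$ be a graph and $k,w$ positive integers.
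There is an integer $f$ such that every graph $G$ of tree-width at most $w$ has $k$ edge-disjoint strong $H$-immersions, or has a set $F$ of at most $f$ edges such that $G-F$ has no strong $H$-immersion.
\end{theorem}

\begin{corollary}\label{main planar}
If $H$ is planar and $\Delta(H)\leq 3$, then strong $H$-immersions have the edge-Erd\H{o}s-P\'osa property in the class of all graphs.
\end{corollary}

Bounded tree-width is usually the easy case for vertex-disjoint packings, but this is not so for edges.
Bruhn, Heinlein and Joos \cite{bhj} showed that subdivisions of a long ladder do not have the edge-Erd\H{o}s-P\'osa property.
So neither Theorem \ref{main tw} nor Corollary \ref{main planar} holds with subdivisions in place of strong immersions.

Finally, all restrictions on $G$ and $H$ disappear for half-integral packings.

\begin{theorem}\label{main half}
Let $H$ be a graph and $k$ a positive integer.
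There is an integer $f$ such that every graph $G$ has $k$ strong $H$-immersions with each edge of $G$ in at most two of them, or has a set $F$ of at most $f$ edges such that $G-F$ has no strong $H$-immersion.
\end{theorem}

As usual, the $k$ immersions form a list in which repetition is allowed.
Each of them is a genuine strong immersion.
This differs from the half-integral theorem of \cite{l-imm}, where a single copy of $H$ may use an edge twice.
The closest earlier result is Liu's half-integral theorem for subdivisions \cite{l-half}, which concerns vertices, and which we use.
We make no attempt to optimize $f$ in any of the theorems.

\subsection{Overview of this paper}

We prove Theorems \ref{main tw} and \ref{main half} together, in a rooted form (Theorem \ref{rooted}).
Some branch vertices are prescribed, the others are {\em free}, and the proof is by induction on the number of free ones.

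\subsubsection{Ingredient 1: rerouting and separating}

Section \ref{sec:reroute} shows that a vertex through which paths are allowed to pass can be used to make room for additional paths.
Section \ref{sec:patterns} sets up the induction and draws its main consequence: few edges meet all copies of $H$ that have free branch vertices on both sides of a small vertex-cut.

\subsubsection{Ingredient 2: branch vertices of bounded degree}

If a branch vertex has bounded degree, then it is easy to keep other paths away from it.
Section \ref{sec:tame} deals with the copies of $H$ in which all free branch vertices have bounded degree.
It is the only place where the proofs of Theorems \ref{main tw} and \ref{main half} differ.

\subsubsection{Ingredient 3: highly edge-connected sets}

By a theorem of Dvo\v{r}\'ak and Wollan \cite{dw}, the host graph is arranged like a path around each highly edge-connected set.
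A copy of $H$ at one place on this path may obstruct the other copies that must travel past it.
In Section \ref{sec:linear} we show that two such obstructing copies can be spliced, along a minimum cut, into a copy whose free branch vertices are far apart.
Ingredient 1 rules that out.

\subsubsection{Ingredient 4: small edge-cuts}

Following the approach of \cite{l-imm}, in Section \ref{sec:sweep} we place as many vertices as possible in disjoint unimportant sets bounded by small edge-cuts.
What remains lies in a bounded number of highly edge-connected sets, where Ingredient 3 applies.
The unimportant sets can be thinned to bounded degree, where Ingredient 2 applies.

Section \ref{sec:largetw} treats highly edge-connected graphs of large tree-width, and Section \ref{sec:EP} deduces the results stated above.

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$.
For $S\subseteq V(G)$, let $\delta(S)$ be the set of edges with exactly one end in $S$, and let $N(S)$ be the set of their ends outside $S$.
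The disjoint union of $k$ copies of $H$ is $kH$.

Let $Y\subseteq V(G)$.
A path or trail is {\em $Y$-clear} if no vertex of $Y$ occurs in it except as its first or last term.
A $Y$-clear trail with distinct ends contains a $Y$-clear path with the same ends.
So to construct a strong immersion with set of branch vertices $Y$, it is enough to find edge-disjoint $Y$-clear trails with the right ends.
We use this without comment.
To {\em cut} a path at $Y$ is to divide it at its internal vertices that lie in $Y$; the resulting subpaths are its {\em pieces}.

\section{Rerouting edge-disjoint paths}\label{sec:reroute}

The first lemma adds one path to a given system, at the price of rerouting the old paths.

\begin{lemma}\label{hub}
Let $Y\subseteq V(G)$, and let $P_1,\dots,P_p$ be edge-disjoint $Y$-clear paths, each with distinct ends.
Let $x,z$ be distinct vertices with $z\notin Y$ that are joined by $(p+1)^2$ edge-disjoint $Y$-clear paths.
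Then there are edge-disjoint $Y$-clear paths $P_1',\dots,P_p',Q$ such that $P_i'$ has the same ends as $P_i$ for each $i$, and $Q$ joins $x$ to $z$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial.
Let $\Q$ be the given set of paths from $x$ to $z$.
If some $P_i$ shares edges with at most $2p$ members of $\Q$, then $G-E(P_i)$ contains at least $p^2$ members of $\Q$, and we keep $P_i$ and apply induction in that graph.
So assume that each $P_i$ shares edges with at least $2p+1$ members of $\Q$.

Form $G^\circ$ by replacing each $y\in Y$ by $\deg(y)$ vertices of degree one, one for each edge at $y$.
The paths $P_i$ and the members of $\Q$ are paths of $G^\circ$.
Add two vertices $\sigma,\sigma'$ and the following arcs: for each $i$, an arc from $\sigma$ to each end of $P_i$; an arc from $\sigma$ to $\sigma'$; and for each member of $\Q$, an arc from $\sigma'$ to its end other than $z$.
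All edges and arcs have capacity one.

Let $A$ be a set of vertices containing $\sigma$ but not $z$.
We show that at least $2p+1$ edges and arcs leave $A$.
This is clear from $\Q$ if $\sigma'\in A$.
It also holds if $A$ contains some $V(P_i)$, since then $2p+1$ members of $\Q$ meet $A$.
In the remaining case, choose a vertex $v_i \notin A$ on each $P_i$.
For each end of $P_i$, the route from $\sigma$ to that end and then along $P_i$ to $v_i$ leaves $A$.
These $2p$ routes are edge-disjoint, and the arc $\sigma\sigma'$ also leaves $A$.

By the max-flow min-cut theorem, $G^\circ$ has $2p+1$ edge-disjoint paths to $z$: one from each end of each $P_i$, and one from the first vertex of a member of $\Q$.
Let $Q$ be the last of these, and take $P_i'$ in the union of the two paths from the ends of $P_i$.
A vertex of degree one is not internal to any path, so these paths are $Y$-clear in $G$.
\end{proof}

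\begin{lemma}\label{rich pairs}
For all $w,p\geq 1$ there is an integer $N_0(w,p)$ such that the following holds.
Let $G$ have tree-width at most $w$, and let $Y\subseteq V(G)$.
Consider a list of at most $p$ pairs $(x_i,y_i)$ of distinct vertices of $Y$, with repetition allowed.
If each pair is joined by $N_0(w,p)$ edge-disjoint $Y$-clear paths, then there are edge-disjoint $Y$-clear paths $P_i$, one for each $i$, such that $P_i$ joins $x_i$ to $y_i$.
\end{lemma}

\begin{proof}
We may assume that $w\geq 2$.
Subdivide every edge once.
The tree-width is still at most $w$, and now two paths with ends in $Y$ and with disjoint interiors are edge-disjoint.
Put $b=4p^3(w+1)$ and $N_0=bp+1$.
Let $\Q_i$ be a set of $N_0$ edge-disjoint $Y$-clear paths from $x_i$ to $y_i$.
Call $i$ {\em crowded} if some vertex $z_i\notin Y$ lies on at least $4p^2$ members of $\Q_i$.

Let $\Gamma$ be the simple graph on the disjoint union of the sets $\Q_i$ with $i$ not crowded, in which two paths are adjacent if their interiors meet.
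In a tree-decomposition of $G$ of width at most $w$, replace each bag by the set of paths whose interiors meet it.
This gives a tree-decomposition of $\Gamma$ with bags of size at most $b$, so $|E(\Gamma)|\leq bpN_0$.
Choose one member of each of these sets $\Q_i$ independently and uniformly at random.
The probability that two adjacent paths are chosen is at most $bpN_0/N_0^2<1$.
So there are edge-disjoint paths for the indices that are not crowded.

For each crowded $i$ in turn, apply Lemma \ref{hub} twice, to add a path from $x_i$ to $z_i$ and a path from $y_i$ to $z_i$.
Fewer than $2p$ paths are present before each application, so $4p^2$ paths are enough.
At the end, join the two paths for $i$ at $z_i$.
\end{proof}

\section{Rooted patterns and separations}\label{sec:patterns}

A {\em pattern} is a pair $(H,R)$, where $H$ is a graph and $R\subseteq V(H)$.
The vertices in $R$ are {\em roots}, the other vertices of $H$ are {\em free}, and the {\em rank} is the number of free vertices.
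If $G$ is a graph with $R\subseteq V(G)$, then a {\em model} of $(H,R)$ in $G$ is a strong $H$-immersion that maps each root to itself.
Its {\em free branch vertices} are the images of the free vertices.
We orient each edge of $H$ arbitrarily, so that each path of a model has a direction.
A {\em cover} of a family of models is a set of edges that contains an edge of each model in the family.

Until the end of Section \ref{sec:sweep}, fix positive integers $k,t,w$ and $c\in\{1,2\}$.
A {\em packing} is a list of $k$ models such that each edge is in at most $c$ of them.
Let $\G$ be the class of graphs that have no strong $K_t$-immersion and, if $c=1$, have tree-width at most $w$.
This class is closed under taking subgraphs.

\begin{theorem}\label{rooted}
For every pattern $(H,R)$ there is an integer $f$ such that, in every $G\in\G$ with $R\subseteq V(G)$, the models of $(H,R)$ have a packing or a cover of size at most $f$.
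\end{theorem}

If $H$ has no edges, then either there is no model or one model can be repeated $k$ times.
For the other patterns we use induction on the rank.
So in the rest of this section and in Sections \ref{sec:tame}--\ref{sec:sweep} we assume the following.
\begin{itemize}
\item $(H,R)$ is a pattern of rank $m\geq 0$ with $h\geq 1$ edges, and Theorem \ref{rooted} holds for all patterns of smaller rank.
\item $G$ is a graph in $\G$ with $R\subseteq V(G)$ that has no packing of models of $(H,R)$.
\end{itemize}
Unless another pattern is named, a model is a model of $(H,R)$.
A quantity is {\em bounded} if it is at most a number that does not depend on $G$.

For $S\subseteq V(G)$, let $\mu(S)$ be the minimum size of a cover of the models that have at least one free branch vertex in $S$.
The function $\mu$ is monotone and subadditive.

\begin{lemma}\label{split}
There is a nondecreasing function $g$, independent of $G$, with the following property.
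If $S,X\subseteq V(G)$ are disjoint and $N(S)\subseteq X$, then the models that have a free branch vertex in $S\cup X$ and a free branch vertex (possibly the same one) outside $S$ have a cover of size at most $g(|X|)$.
In particular, $\mu(X)\leq g(|X|)$ for every $X\subseteq V(G)$.
\end{lemma}

\begin{proof}
Let $Y=R\cup X$.
Let $G_1$ have vertex-set $S\cup Y$ and contain the edges with an end in $S$.
Let $G_2$ have vertex-set $(V(G)-S)\cup Y$ and contain the other edges.
Then $V(G_1)\cap V(G_2)=Y$.

Take a model as in the statement and cut its paths at $Y$.
Each piece lies in $G_1$ or in $G_2$.
The {\em type} of the model records
\begin{itemize}
\item for each free vertex, its image if this is in $Y$, and otherwise the index $i$ such that its image is in $V(G_i)-Y$, and
\item for each edge of $H$, the sequence of vertices of $Y$ on its path, and which of $G_1,G_2$ contains each piece.
\end{itemize}
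The number of types is bounded in terms of $H$ and $|X|$.
A type determines patterns $(H_1,Y)$ and $(H_2,Y)$: the free vertices of $H_i$ are those mapped into $V(G_i)-Y$, and its edges correspond to the pieces in $G_i$.
The model has a free branch vertex in each of $V(G_1)$ and $V(G_2)$, so both patterns have rank less than $m$.

Fix a type.
Any model of $(H_1,Y)$ in $G_1$ and any model of $(H_2,Y)$ in $G_2$ combine into a model of $(H,R)$, by concatenating their paths as the type prescribes.
Indeed, the concatenations take place at vertices of $Y$ that are not branch vertices in this type, and a path of $G_i$ cannot meet $V(G_{3-i})-Y$.
As $G_1$ and $G_2$ are edge-disjoint, packings on both sides would give a packing in $G$.
So by the induction hypothesis, for some $i$ the models of $(H_i,Y)$ in $G_i$ have a cover whose size is bounded in terms of $|X|$.
This set covers all models of the given type, and we take the union over all types.
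The last assertion is the case $S=\emptyset$.
\end{proof}

\section{Branch vertices of bounded degree}\label{sec:tame}

A model is {\em $\Delta$-tame} if each of its free branch vertices has degree at most $\Delta$ in $G$.
This section proves the following lemma.
It includes the case $m=0$ of Theorem \ref{rooted}, since then every model is tame.

\begin{lemma}\label{tame}
For each fixed $\Delta$, the $\Delta$-tame models have a cover of bounded size.
\end{lemma}

For $c=2$ we use a theorem of Liu.

\begin{theorem}[{\cite[Theorem 1.2]{l-half}}]\label{liu}
For every graph $J$ and every $k$ there is an integer $f$ such that the following holds.
Let $G'$ be a graph, and let $R_v\subseteq V(G')$ for each $v\in V(J)$.
Call a subdivision of $J$ in $G'$ {\em compatible} if the branch vertex for $v$ lies in $R_v$ for each $v$.
Then there are $k$ compatible subdivisions with each vertex of $G'$ in at most two of them, or some set of at most $f$ vertices meets all compatible subdivisions.
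\end{theorem}

We apply it to a standard variant of the line graph (compare \cite[Lemma 6.2]{l-imm}).
Extra leaves use up all edges at a free branch vertex, which forces the immersion to be strong.

\begin{proof}[Proof of Lemma \ref{tame} for $c=2$]
A {\em half-edge at $v$} is a pair $(v,e)$ where $e$ is an edge of $G$ incident with $v$.
Let $\hat G$ be the graph whose vertices are the half-edges and the vertices in $V(G)-R$.
For each edge $e=uv$, join $(u,e)$ to $(v,e)$.
For each $v\notin R$, make $v$ and the half-edges at $v$ into a clique.
Then $v$ has the same degree in $\hat G$ as in $G$, and the half-edges at roots have degree one.

Let $d$ assign to each free vertex $u$ an integer with $\deg_H(u)\leq d(u)\leq\Delta$.
Form $H_d$ from $H$ by replacing each root $r$ by $\deg_H(r)$ vertices of degree one, and attaching $d(u)-\deg_H(u)$ new leaves to each free vertex $u$.
Call a subdivision of $H_d$ in $\hat G$ compatible if each free vertex $u$ is mapped to a vertex of $V(G)-R$ of degree $d(u)$, each copy of a root $r$ is mapped to a half-edge at $r$, and each new leaf is mapped to a half-edge.

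A compatible subdivision yields a model as follows.
The path for an edge of $H$ projects to a trail in $G$, consisting of the edges $e=uv$ for which the path uses the edge between $(u,e)$ and $(v,e)$.
These trails are edge-disjoint.
They do not pass through roots, since half-edges at roots have degree one.
If $v$ is the image of a free vertex, then all edges of $\hat G$ at $v$ are used.
So each half-edge at $v$ is the second vertex of a path starting at $v$, and it lies on no other path.
Hence no path contains two half-edges at $v$, and no trail passes through $v$.

It follows that there are no $k$ compatible subdivisions with each vertex in at most two of them.
By Theorem \ref{liu}, some set $Z\subseteq V(\hat G)$ of bounded size meets the compatible subdivisions of $H_d$ for all $d$.
Let $F$ be the set of edges of $G$ with a half-edge in $Z$.
Let $X$ be the set of vertices $v$ of $G$ such that $Z$ contains $v$ or a half-edge at $v$.

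A $\Delta$-tame model gives a compatible subdivision of $H_d$, where $d(u)$ is the degree of the image of $u$.
The vertices of this subdivision are the half-edges of the edges of the model, the free branch vertices, and the remaining half-edges at those vertices, which serve as the new leaves.
So the model has an edge in $F$ or a free branch vertex in $X$.
By Lemma \ref{split}, there is a cover of size at most $|F|+g(|X|)$.
\end{proof}

For $c=1$ we cut off many disjoint regions along a tree-decomposition, in the manner of \cite{rsV}.
We choose a model based in each region, and use Section \ref{sec:reroute} to make their outside parts edge-disjoint.

\begin{proof}[Proof of Lemma \ref{tame} for $c=1$]
Suppose first that $m=0$.
Apply Lemma \ref{rich pairs} with $Y=R$, listing the ends of each edge of $H$ exactly $k$ times.
As there is no packing, the ends of some edge of $H$ are not joined by $N_0(w,kh)$ edge-disjoint $R$-clear paths.
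Menger's theorem, applied after deleting the other roots, gives a cover.

Now let $m\geq 1$, and put
\begin{gather*}
K=k(h+1),\qquad s=|R|+K(w+1),\qquad p=kh(s+1),\\
N=N_0(w,kh)+km\Delta+p^2,\qquad L=g(s)+s^2N+g(w+1).
\end{gather*}
Define $\mu'$ in the same way as $\mu$, but using only $\Delta$-tame models.
It is monotone and subadditive, and $\mu'\leq\mu$.
Suppose for a contradiction that $\mu'(V(G)-R)>3KL$.

\claim{1} There are pairwise disjoint sets $Z,S_1,\dots,S_K \subseteq V(G)$ such that $R\subseteq Z$, $|Z|\leq s$, and for each $i$ we have $N(S_i)\subseteq Z$ and $\mu'(S_i)>g(s)+s^2N$.

\pfclaim{1}
Let $U \subseteq V(G)$ satisfy $\mu'(U)>L$.
Take a rooted tree-decomposition of $G[U]$ of width at most $w$ in which each node has at most two children.
Choose a deepest node such that the union $V'$ of the bags in its subtree has $\mu'(V')>L$.
Let $X$ be its bag and let $S=V'-X$.
Then $\mu'(V')\leq 2L+g(w+1)\leq 3L$ and $\mu'(S)>L-g(w+1)$, and no edge joins $S$ to $U-V'$.
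Start with $U=V(G)-R$, and do this $K$ times, each time replacing $U$ by $U-V'$.
Let $Z$ be the union of $R$ and the $K$ bags $X$.
\claimdone

Call a pair of vertices of $Z$ {\em rich} if it is joined by $N$ edge-disjoint $Z$-clear paths.
By Menger's theorem, a set $F$ of at most $s^2N$ edges meets all $Z$-clear paths joining pairs that are not rich.
By Claim 1 and Lemma \ref{split}, for each $i \in [K]$ there is a $\Delta$-tame model $M_i$ in $G-F$ with all free branch vertices in $S_i$.

By Lemma \ref{rich pairs}, there is a set $\P$ of at most $kh$ edge-disjoint $Z$-clear paths that provides $k$ paths for each edge of $H[R]$ whose ends form a rich pair.
A $Z$-clear path with ends in $Z$ meets at most one $S_i$.
So we may assume that the members of $\P$ avoid $S_1,\dots,S_k$.
Let $Y$ consist of $R$ and the free branch vertices of $M_1,\dots,M_k$.
Cut the paths of these $k$ models at $Z$.
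There are at most $p$ pieces, and they are of three kinds.

First, a piece of $M_i$ may have an end in $S_i$.
Then each of its edges has an end in $S_i$, and we keep it.
Second, a piece may have both ends in $R$.
Then it is the entire path of an edge of $H[R]$ with rich ends, and we replace it by its own member of $\P$.
The paths obtained so far are edge-disjoint and $Y$-clear.

Each remaining piece joins a rich pair and has an end in $Z-R$, which is outside $Y$.
At most $km\Delta$ of the $N$ paths for this pair meet $Y-R$, so at least $p^2$ of them are $Y$-clear.
Using Lemma \ref{hub}, we add a replacement for each of these pieces, one at a time.
Concatenating at the vertices of $Z-R$ now gives $k$ edge-disjoint models, a contradiction.
\end{proof}

From now on we assume that $m\geq 1$.

\section{Branch vertices in a highly edge-connected set}\label{sec:linear}

A set $W\subseteq V(G)$ is {\em $\alpha$-edge-connected} if no edge-cut of $G$ with fewer than $\alpha$ edges separates two vertices of $W$.
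We need the structure theorem of Dvo\v{r}\'ak and Wollan.

\begin{theorem}[{\cite[Theorem 1]{dw}}]\label{dw}
For every $t$ there is a positive integer $\alpha$ such that the following holds.
Let $G$ have no strong $K_t$-immersion, and let $W\subseteq V(G)$ be $\alpha$-edge-connected.
Then there are a set $A\subseteq W$ with $|A|\leq\alpha$, an ordering $x_1,\dots,x_n$ of $W-A$, and a partition of $V(G)-A$ into a sequence of {\em parts}
\[B_0,\{x_1\},B_1,\dots,\{x_n\},B_n,\]
where the sets $B_i$ may be empty, such that
\begin{enumerate}
\item for each $i$, fewer than $\alpha$ edges join a part before $\{x_i\}$ to a part after $\{x_i\}$, and
\item each vertex of $A$ has neighbors in at most $\alpha$ parts.
\end{enumerate}
\end{theorem}

Fix this $\alpha$.
We say that the edges in Statement 1 {\em jump over} $x_i$.

\begin{lemma}\label{linear}
If $W\subseteq V(G)$ is $\alpha$-edge-connected, then $\mu(W)$ is bounded.
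\end{lemma}

Here is the plan.
If $\mu(W)$ is large, then after deleting few edges, $G$ becomes a long ring of subgraphs in which consecutive ones share one vertex.
All but one of these subgraphs hold the free branch vertices of a model.
To pack these models, we need room for each to travel through the subgraphs occupied by the others.
Lemma \ref{hub} provides the room unless the available routes pass through two branch vertices, and Claim 3 shows that this cannot happen too often.

\begin{proof}
Below we assign to certain models a type and a sequence.
The number of possible pairs of a type and a sequence is at most a number $\Theta$ that depends only on $H$.
Let $f_0$ be the sum of the bounds in Theorem \ref{rooted} over all patterns of rank zero with at most $3h$ edges on a fixed set of $|R|+2$ roots.
Put
\begin{gather*}
p=(2k+3m+3)h,\qquad N=(m+1)^m(p+1)^2,\qquad K=k\Theta(\Theta+1)+2,\\
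L=(K+1)\alpha+Kg(2\alpha)+f_0+KN,\qquad \beta=\alpha^2+|R|.
\end{gather*}
Suppose for a contradiction that
\[\mu(W)>g(\alpha+\beta)+(\beta+1)(K+1)(L+2g(1)).\]
Apply Theorem \ref{dw}.
A part is {\em clean} if it contains no root and no neighbor of a vertex of $A$.
At most $\beta$ parts are not clean.

\claim{1} There are vertices $z_0,\dots,z_K$, occurring in this order among $x_1,\dots,x_n$, such that all parts from $\{z_0\}$ to $\{z_K\}$ are clean, and for each $j\in[K]$ the union $S_j$ of the parts strictly between $\{z_{j-1}\}$ and $\{z_j\}$ has $\mu(S_j)>L$.

\pfclaim{1}
All but at most $\alpha+\beta$ vertices of $W$ lie in clean parts, and the clean parts form at most $\beta+1$ intervals.
So the set $I$ of vertices of $W$ in one of these intervals has $\mu(I)>(K+1)(L+2g(1))$.
Let $z_0$ be the first vertex of $I$.
Given $z_{j-1}$, take the shortest segment of $I$ starting just after $z_{j-1}$ on which $\mu$ exceeds $L$, and let $z_j$ be the next vertex of $I$.
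By minimality, $\mu$ is at most $L+g(1)$ on the segment.
So each round lowers the value of $\mu$ on the rest of $I$ by at most $L+2g(1)$, and $K$ rounds can be completed.
\claimdone

Let $F_0$ be the set of edges that jump over some $z_j$.
Define
\begin{align*}
G_j&=(G-F_0)[S_j\cup\{z_{j-1},z_j\}]\quad\text{for } j\in[K],\\
G_0&=(G-F_0)-(S_1\cup\dots\cup S_K\cup\{z_1,\dots,z_{K-1}\}).
\end{align*}
Then $G-F_0$ is the edge-disjoint union of $G_0,G_1,\dots,G_K$.
These graphs form a ring, and the only vertices lying in two of them are $z_0,\dots,z_K$.
All roots lie in $G_0-\{z_0,z_K\}$.
Also $|N(S_j)|\leq 2\alpha$ in $G$.
A {\em through-path} of $G_j$, for $j\in[K]$, is a path in $G_j$ from $z_{j-1}$ to $z_j$.

Using Lemma \ref{split}, the induction hypothesis and Menger's theorem, in this order, we extend $F_0$ to a set $F$ of at most $L$ edges with the following properties.
\begin{itemize}
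\item[(a)] If a model in $G-F$ has a free branch vertex in $S_j$, then all its free branch vertices are in $S_j$.
\item[(b)] If a pattern of rank zero with roots $R\cup\{z_0,z_K\}$ and at most $3h$ edges has a model in $G_0-F$, then it has a packing in $G_0$.
\item[(c)] For each $j\in[K]$, the graph $G_j-F$ has either no through-path or $N$ edge-disjoint through-paths.
\end{itemize}
For $j\in[K]$ we now write $G_j$ for $G_j-F$ and call it a {\em bead}.
A bead with no through-path is {\em broken}.

For $1<j<K$, since $\mu(S_j)>|F|$, we can choose a model $M_j$ in $G-F$ with all free branch vertices in $S_j$.
Cut its paths at $\{z_0,z_{j-1},z_j,z_K\}$.
Each piece lies in one of four {\em zones}: $G_0$, the left zone $G_1\cup\dots\cup G_{j-1}$, the bead $G_j$, and the right zone $G_{j+1}\cup\dots\cup G_K$.
Give $z_{j-1}$ and $z_j$ the names $\ell$ and $r$.
The {\em type} of $M_j$ records, for each edge of $H$, the sequence of those of $z_0,\ell,r,z_K$ that its path visits, and the zone of each piece.
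The type determines the following.
\begin{itemize}
\item A pattern $(H_0,R\cup\{z_0,z_K\})$ of rank zero, whose at most $3h$ edges correspond to the pieces in $G_0$.
\item The numbers $\lambda,\rho\leq h$ of pieces in the left and right zones. These zones contain no branch vertex, so each such piece crosses every bead of its zone.
\item A graph $J$ on the free vertices of $H$ together with $\ell$ and $r$, whose at most $3h$ edges correspond to the pieces in $G_j$.
\end{itemize}
The pieces in $G_j$ form a strong $J$-immersion, whose vertex map we denote by $\phi_j$.

Suppose that $G_j$ is not broken.
Among $N$ edge-disjoint through-paths, some $(p+1)^2$ visit the same free branch vertices of $M_j$ in the same order, say $\phi_j(b_1),\dots,\phi_j(b_q)$.
Call $(b_1,\dots,b_q)$ the {\em sequence} of $M_j$, and put $b_0=\ell$ and $b_{q+1}=r$.
Then
\begin{itemize}
\item[($*$)] for $0\leq a\leq q$, the bead $G_j$ has $(p+1)^2$ edge-disjoint $\phi_j(V(J))$-clear paths from $\phi_j(b_a)$ to $\phi_j(b_{a+1})$.
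\end{itemize}
If $G_j$ is broken, we give $M_j$ the empty sequence.

Let $i\leq j$, and suppose that $M_i$ and $M_j$ have the same type.
A {\em core on $[i,j]$} consists of an injection $\phi$ defined on $V(J)$ and a system of paths, as follows.
We have $\phi(\ell)=z_{i-1}$ and $\phi(r)=z_j$, and the free vertices are mapped into $S_i\cup S_j$.
For each edge $uv$ of $J$ there is a path in $G_i\cup\dots\cup G_j$ from $\phi(u)$ to $\phi(v)$.
These paths are edge-disjoint, and none has the image of a free vertex as an internal vertex.

\claim{2} Take a core on $[i,j]$, a model of $(H_0,R\cup\{z_0,z_K\})$ in $G_0$, $\lambda$ edge-disjoint through-paths in each of $G_1,\dots,G_{i-1}$, and $\rho$ edge-disjoint through-paths in each of $G_{j+1},\dots,G_K$.
Their union contains a model of $(H,R)$ in which the free vertices are mapped as in the core.

\pfclaim{2}
Concatenate the paths as the type prescribes.
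The concatenations occur at vertices among $z_0,\dots,z_K$, which are not branch vertices.
The beads contain no roots, and the paths outside the core avoid $S_i\cup S_j$.
\claimdone

\claim{3} There are no $i<j$ such that $G_i,\dots,G_j$ are all unbroken and $M_i,M_j$ have the same type and the same sequence $(b_1,\dots,b_q)$ with $q\geq 2$.

\pfclaim{3}
Suppose that there are.
Choose a partition $(V_1,V_2)$ of $V(J)$ with
\[\{b_0,b_1\}\subseteq V_1\quad\text{and}\quad\{b_2,\dots,b_{q+1}\}\subseteq V_2\]
such that the set $E^*$ of edges of $J$ between $V_1$ and $V_2$ is as small as possible.
For $e\in E^*$, let $u_e\in V_1$ and $v_e\in V_2$ be its ends.
By Menger's theorem, $J$ has $|E^*|$ edge-disjoint paths from $\{b_0,b_1\}$ to $\{b_2,\dots,b_{q+1}\}$.
Each contains exactly one edge of $E^*$, and we write $T_e$ for the one containing $e$.
So $T_e$ lies in $V_1$ up to $u_e$, and lies in $V_2$ from $v_e$ onward.

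We first work in $G_i$, with $Y=\phi_i(V_1)$.
Take the pieces of $M_i$ that represent the edges of $J[V_1]$.
For each $e\in E^*$, the part of $T_e$ from $u_e$ onward ends at some $b_a$ with $a\geq 2$.
Its image in $G_i$ is a $Y$-clear trail, and inside this trail we take a path from $\phi_i(u_e)$ to $\phi_i(b_a)$.
All these paths are edge-disjoint and $Y$-clear.
Now, for each $e \in E^*$ with its index $a$, add one path from $\phi_i(b_{a'})$ to $\phi_i(b_{a'+1})$ for each $a'$ with $a\leq a'\leq q$.
This is possible by ($*$) and Lemma \ref{hub}, because $b_{a'+1}\in V_2$ and the number of paths never exceeds $3h(m+1)\leq p$.
After concatenating, we have edge-disjoint $\phi_i(V_1)$-clear paths in $G_i$: one for each edge of $J[V_1]$, and one from $\phi_i(u_e)$ to $z_i$ for each $e\in E^*$.

We argue in the same way in $G_j$, with $Y=\phi_j(V_2)$.
Here we use the part of $T_e$ up to $v_e$.
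If it starts at $b_1$, we add a path between $\phi_j(b_1)$ and $\phi_j(b_0)=z_{j-1}$.
This gives edge-disjoint $\phi_j(V_2)$-clear paths in $G_j$: one for each edge of $J[V_2]$, and one from $z_{j-1}$ to $\phi_j(v_e)$ for each $e\in E^*$.

The beads strictly between $G_i$ and $G_j$ are unbroken, so by (c) we can join the two paths for each $e\in E^*$ using edge-disjoint through-paths.
The result is a core on $[i,j]$ that maps $V_1$ by $\phi_i$ and $V_2$ by $\phi_j$.
Apply Claim 2, using the pieces of $M_i$ in $G_0$ and in its left zone, and the pieces of $M_j$ in its right zone.
We obtain a model in $G-F$ with free branch vertices $\phi_i(b_1)\in S_i$ and $\phi_j(b_2)\in S_j$, contrary to (a).
\claimdone

Call $j$ {\em good} if the sequence of $M_j$ has length at most one.
This includes the case that $G_j$ is broken.

\claim{4} If $j$ is good and $G_j$ is unbroken, then $G_j$ contains a core on $[j,j]$ and $kh$ through-paths, all edge-disjoint from one another.

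\pfclaim{4}
Let $Y$ be the set of free branch vertices of $M_j$, and start with the pieces of $M_j$ in $G_j$.
Since $q\leq 1$, there are at most two pairs in ($*$), and each contains $z_{j-1}$ or $z_j$, which are not in $Y$.
By Lemma \ref{hub} we can add $kh$ paths for each pair, as $3h+2kh\leq p$.
If $q=1$, join the added paths in pairs at $\phi_j(b_1)$, and take a through-path in each resulting trail.
\claimdone

By Claim 3, any $\Theta+1$ consecutive indices in $\{2,\dots,K-1\}$ include a good one.
So there are $k\Theta$ good indices, and we select $k$ of them whose models have the same type.
For each selected $j$, take the core from Claim 4 if $G_j$ is unbroken, and otherwise take the pieces of $M_j$ in $G_j$ as the core.

To complete these $k$ cores by Claim 2, we need at most $kh$ through-paths in each bead.
If the core for $j$ needs a through-path in some bead, then $M_j$ crosses that bead, so it is unbroken.
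Hence Claim 4 for the selected beads, and (c) for the others, supply all these through-paths with no edge of a bead used twice.
Finally, (b) supplies a packing for $(H_0,R\cup\{z_0,z_K\})$ in $G_0$.
Claim 2 now gives a packing for $(H,R)$, a contradiction.
\end{proof}

\section{Isolating the remaining vertices}\label{sec:sweep}

We now complete the induction.
The uncrossing in Claim 2 below is the one in \cite[Lemma 4.5]{l-imm}.
Keeping one representative of each behavior at a small cut, as in Claim 3, is an instance of the folio method of Robertson and Seymour \cite{rsXIII}.

\begin{proof}[Proof of Theorem \ref{rooted}]
By Lemma \ref{tame}, we may assume that $m\geq 1$.
Let $f_0$ be the bound in Theorem \ref{rooted} for the pattern $(H[R],R)$, which has rank zero.
Put
\[K=k+|R|,\qquad D=K^2\alpha,\qquad L=D+g(D)+f_0.\]
Call a set $C\subseteq V(G)-R$ {\em light} if $|\delta(C)|\leq D$ and $\mu(C)\leq L$.
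Let $W$ be the set of vertices that lie in no light set.

\claim{1} $\mu(W)$ is bounded.

\pfclaim{1}
Say that two vertices are equivalent if no edge-cut with fewer than $\alpha$ edges separates them.
By Lemma \ref{linear}, it suffices to show that $W$ meets fewer than $K$ equivalence classes.

Suppose that $v_1,\dots,v_K\in W$ are pairwise inequivalent.
For each pair of them, choose a separating edge-cut with fewer than $\alpha$ edges.
Let $F_0$ be the set of edges in these cuts, so $|F_0|\leq D$.
Let $C_i$ be the vertex-set of the component of $G-F_0$ containing $v_i$.
The sets $C_i$ are disjoint, so we may assume that $C_1,\dots,C_k$ contain no root.
These sets meet $W$ and so are not light.
Hence $\mu(C_i)>L$ for $i\in[k]$.

Let $G_0=G-(C_1\cup\dots\cup C_k)$.
If $(H[R],R)$ has a packing in $G_0$, let $F_1=\emptyset$.
Otherwise let $F_1$ be a cover of its models in $G_0$ with $|F_1|\leq f_0$.
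By Lemma \ref{split} with $S=C_i$ and $X=N(C_i)$, for each $i\in[k]$ there is a model $M_i$ in $G-(F_0\cup F_1)$ with all free branch vertices in $C_i$.
Since $M_i$ avoids $F_0$, no edge of $H$ joins a root to a free vertex.
Moreover, $M_i$ consists of a strong $(H-R)$-immersion in $G[C_i]$ and a model of $(H[R],R)$ in $G_0-F_1$.
So $F_1$ is not a cover, and $(H[R],R)$ has a packing in $G_0$.
Together with the $k$ strong $(H-R)$-immersions, this gives a packing for $(H,R)$, a contradiction.
\claimdone

\claim{2} $V(G)-W$ has a partition $\C$ into light sets.

\pfclaim{2}
Choose a family of light sets with union $V(G)-W$ and with the least total size.
Suppose that two distinct members $C,C'$ intersect.
We have
\[|\delta(C-C')|+|\delta(C'-C)|\leq|\delta(C)|+|\delta(C')|\leq 2D,\]
so by symmetry we may assume that $|\delta(C-C')|\leq D$.
Then $C-C'$ is light and can replace $C$, a contradiction.
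\claimdone

The {\em trace} of a model on $C\in\C$ records which free vertices are mapped into $C$ and, for each edge of $H$, the sequence of edges of $\delta(C)$ on its path.
The number of traces on $C$ is at most a number $T$ that depends only on $H$ and $D$.
For each $C \in \C$ and each trace that occurs on $C$, choose one model with that trace as its {\em representative}.
Obtain $G'$ from $G$ by deleting, for each $C \in \C$, the edges of $G[C]$ that lie in none of the representatives for $C$.
Every vertex outside $W$ has degree at most $\Delta=D+2hT$ in $G'$.

\claim{3} The models in $G$ with no free branch vertex in $W$ have a cover of bounded size.

\pfclaim{3}
The graph $G'$ is in $\G$ and has no packing.
So by Lemma \ref{tame}, its $\Delta$-tame models have a cover $F'$ of bounded size.
Call $C\in\C$ {\em marked} if $G[C]$ contains an edge of $F'$.
Form $F$ from $F'$ by adding, for each marked $C$, the set $\delta(C)$ and a minimum cover of the models with a free branch vertex in $C$.
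Then $|F|\leq(1+D+L)|F'|$.

Suppose that $M$ is a model in $G-F$ with no free branch vertex in $W$.
Then $M$ is disjoint from all marked sets.
For each $C\in\C$ met by $M$, let $M_C$ be the representative with the same trace on $C$.
Move the branch vertices of $M$ in $C$ to their positions in $M_C$.
Replace each maximal subpath in $G[C]$ of a path of $M$ by the corresponding subpath of $M_C$.

As the traces agree, we get edge-disjoint trails in $G'$ with the right ends.
An internal term of such a trail that lies in $C$ is an internal vertex of a path of $M_C$, so it is not a branch vertex.
An internal term in $W$ is an internal vertex of a path of $M$, so it is not a root.
We therefore obtain a $\Delta$-tame model in $G'$.
Each of its edges belongs to $M$ or lies inside an unmarked set, so it avoids $F'$, a contradiction.
\claimdone

Claims 1 and 3 together give a cover of all models whose size is bounded.
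\end{proof}

\section{Highly edge-connected graphs of large tree-width}\label{sec:largetw}

To pass from Theorem \ref{main tw} to Theorem \ref{main conn}, we need strong immersions in graphs of large tree-width.
We use two known results.

\begin{theorem}[{Dvo\v{r}\'ak and Klimo\v{s}ov\'a \cite[Corollary 3]{dk}}]\label{dk}
For every $d\geq 3$ and every graph $J$ with $\Delta(J)\leq d$ there is an integer $n$ such that every $d$-edge-connected graph in which some vertex has at least $n$ distinct neighbors has a strong $J$-immersion.
\end{theorem}

\begin{theorem}[{Marx and Wollan \cite{mw}}]\label{mw}
For every graph $\Gamma$ with maximum degree $d\geq 4$ there is an integer $w$ such that every $d$-edge-connected graph of tree-width more than $w$ has a $\Gamma$-immersion, not necessarily strong.
\end{theorem}

Marx and Wollan bound the tree-cut width of the $d$-edge-connected graphs with no $\Gamma$-immersion.
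The form above follows because graphs of bounded tree-cut width have no large wall \cite{w}, and so have bounded tree-width \cite{rsV}.
We show that the immersion can be made strong.
For $d=4$ this is due to Chudnovsky, Dvo\v{r}\'ak, Klimo\v{s}ov\'a and Seymour \cite{cdks}.

\begin{lemma}\label{large tw}
For every $d\geq 4$ and every graph $J$ with $\Delta(J)\leq d$ there is an integer $w$ such that every $d$-edge-connected graph $G$ of tree-width more than $w$ has a strong $J$-immersion.
\end{lemma}

\begin{proof}
Reducing every edge multiplicity above $d$ to $d$ preserves both the $d$-edge-connectivity and the tree-width.
So by Theorem \ref{dk} we may assume that $G$ has maximum degree at most $\Delta=dn$.

Let $p=(2\Delta+1)|V(J)|$.
Take a grid with $dp$ rows and $p\Delta+|E(J)|$ columns, and assign $d$ rows to each $i\in[p]$.
Obtain $\Gamma$ by adding, for each $i$, a vertex $u_i$ adjacent to the first vertex of each of its rows.
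We regard each new edge as part of the corresponding row.
Let $w$ be given by Theorem \ref{mw} for $\Gamma$, let $(\pi_V,\pi_E)$ be a $\Gamma$-immersion in $G$, and put $v_i=\pi_V(u_i)$.

Say that an edge $e$ of $\Gamma$ {\em touches} $j \in [p]$ if $\pi_E(e)$ contains $v_j$.
At most $\Delta$ edges touch each $j$.
So there are $|E(J)|$ columns none of whose edges touches any index, and we reserve them.
Call distinct $i,j\in[p]$ adjacent if an edge in a row of one of them touches the other.
Any $s$ indices span at most $\Delta s$ adjacent pairs, so the resulting graph on $[p]$ is $(2\Delta+1)$-colorable.
Hence it has a stable set of size $|V(J)|$, which we identify with $V(J)$.

Give each edge $ij$ of $J$ its own row of $i$, its own row of $j$ and its own reserved column.
Their union contains a path of $\Gamma$ from $u_i$ to $u_j$, and these paths are edge-disjoint.
The image of the path for $ij$ is a connected subgraph of $G$ containing $v_i$ and $v_j$ but no other $v_{i'}$ with $i'\in V(J)$.
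Choosing a path from $v_i$ to $v_j$ in each image gives a strong $J$-immersion.
\end{proof}

\section{Erd\H{o}s-P\'osa property}\label{sec:EP}

We can now prove the results of the introduction.
Observe that a strong $kH$-immersion contains $k$ edge-disjoint strong $H$-immersions.

\begin{proof}[Proof of Theorems \ref{main tw} and \ref{main half}]
Let $t=k(|V(H)|+|E(H)|)$.
Then $K_t$ contains a subdivision of $kH$, so a graph with a strong $K_t$-immersion has a strong $kH$-immersion.
For the other graphs, apply Theorem \ref{rooted} to $(H,\emptyset)$, with $c=1$ for Theorem \ref{main tw} and $c=2$ for Theorem \ref{main half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main conn}]
Let $w$ be given by Lemma \ref{large tw} for $J=kH$ and $d=\max\{\Delta(H),4\}$.
If some component of $G$ has tree-width more than $w$, then $G$ has a strong $kH$-immersion.
Otherwise Theorem \ref{main tw} applies.
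\end{proof}

\begin{proof}[Proof of Corollary \ref{main planar}]
The graph $kH$ is planar, so it is a minor of every graph of sufficiently large tree-width \cite{rsV}.
As $kH$ is subcubic, such a graph contains a subdivision of $kH$, which is a strong $kH$-immersion.
Theorem \ref{main tw} covers the remaining graphs.
\end{proof}

It remains to construct the examples.
They use a wall in which two paths are forced to cross, as do the known counterexamples for $A$-paths \cite{bhj-frames}.
The edge-connectivity is supplied by a vertex that must be a branch vertex, so that no path can take advantage of it.

\begin{proof}[Proof of Theorem \ref{main sharp}]
Let $n$ be a multiple of $4$ with $n>\max\{8N,t\}$.
The {\em infinite wall} is the cubic graph on $\mathbb Z^2$ in which $(x,y)$ is adjacent to $(x+1,y)$, and also to $(x,y+1)$ when $x+y$ is even.
Let $B$ be its subgraph induced by the vertices with $1\leq x\leq 2n$ and $0\leq y\leq n$.
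{\em Row $y$} is the path of $B$ formed by the vertices with second coordinate $y$.
For $j\in[n]$, {\em column $j$} is the subgraph induced by the vertices with $x\in\{2j-1,2j\}$ and $y\geq 1$.
It is a path from $(2j,1)$ to $(2j,n)$.

Add a set $T$ of $t$ new vertices, five of which are named $a_1,b_1,a_2,b_2,u$, and construct $G$ as follows.
\begin{itemize}
\item Join $a_1$ to every vertex $(1,y)$, and join $b_1$ to every vertex $(2n,y)$.
\item For each even $j\in[n]$, delete the edge between $(2j,0)$ and $(2j,1)$, join $a_2$ to $(2j,1)$, and join $b_2$ to $(2j,n)$.
\item Each vertex of $B$ now has degree at most three. Join it to $u$ by as many edges as are needed to make its degree $t-2$.
\item Join each pair of vertices of $T$, other than $\{a_1,b_1\}$ and $\{a_2,b_2\}$, by $n$ parallel edges.
\end{itemize}
If $t$ is even, also add one edge from $u$ to each vertex of odd degree in $T-\{u\}$.
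This makes all degrees even.

\claim{1} $G$ is $(t-2)$-edge-connected.

\pfclaim{1}
An edge-cut that splits $T$ has at least $n$ edges.
So consider $\delta(U)$ for a nonempty set $U\subseteq V(B)$.
At least three edges of the infinite wall leave $U$: two in each row that meets $U$, and a vertical one if only one row meets $U$.
Hence $3|U|-2|E(G[U])|\geq 3$, and
\[|\delta(U)|=(t-2)|U|-2|E(G[U])|\geq(t-5)|U|+3\geq t-2.\]
This proves the claim.
\claimdone

\claim{2} $G$ has no two edge-disjoint strong $K_t$-immersions.

\pfclaim{2}
Only the vertices of $T$ have degree at least $t-1$, so $T$ is the set of branch vertices of every $K_t$-immersion.
Two edge-disjoint strong ones would give edge-disjoint $T$-clear paths $P,P',Q$, where $P,P'$ join $a_1$ to $b_1$ and $Q$ joins $a_2$ to $b_2$.
These paths avoid $u$, and the vertices of $B$ have degree at most three in $G-u$.
So their interiors are pairwise disjoint.

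The interior of $Q$ runs from some vertex $(2j,1)$ to row $n$.
Together with $(2j,0)$, it induces a connected subgraph of $B$ meeting rows $0$ and $n$.
Since $B$ is drawn in a rectangle, this subgraph meets every path of $B$ from the left side to the right side.
So both $P$ and $P'$ contain $(2j,0)$, a contradiction.
\claimdone

Finally, let $F$ be a set of at most $N$ edges.
For $j\in\{2,6,\dots,n-2\}$, consider the strip of vertices of $B$ with $2j-3\leq x\leq 2j+2$.
These strips are disjoint, and there are more than $2N$ of them.
Choose $j$ so that no edge of $F$ has an end in its strip.
Choose $y\in[n]$ so that $F$ avoids row $y$ and the edges joining it to $a_1$ and $b_1$.

Column $j$ gives a $T$-clear path from $a_2$ to $b_2$.
For a path from $a_1$ to $b_1$ disjoint from it, follow row $y$ to column $j-1$, follow that column to row $0$, follow row $0$ from $(2j-2,0)$ to $(2j+2,0)$, return to row $y$ along column $j+1$, and follow row $y$ to $b_1$.
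This is possible because $j-1$ and $j+1$ are odd.
Both paths avoid $F$, and every other pair of vertices of $T$ is joined by an edge outside $F$.
So $G-F$ has a strong $K_t$-immersion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bhj-frames} H. Bruhn, M. Heinlein and F. Joos, {\it Frames, $A$-paths, and the Erd\H{o}s-P\'osa property}, SIAM J. Discrete Math. 32 (2018).

\bibitem{bhj} H. Bruhn, M. Heinlein and F. Joos, {\it The edge-Erd\H{o}s-P\'osa property}, Combinatorica 41 (2021); arXiv:1809.11038.

\bibitem{cdks} M. Chudnovsky, Z. Dvo\v{r}\'ak, T. Klimo\v{s}ov\'a and P. Seymour, {\it Immersion in four-edge-connected graphs}, J. Combin. Theory Ser. B 116 (2016); arXiv:1308.0827.

\bibitem{dk} Z. Dvo\v{r}\'ak and T. Klimo\v{s}ov\'a, {\it Strong immersions and maximum degree}, SIAM J. Discrete Math. 28 (2014); arXiv:1304.0728.

\bibitem{dw} Z. Dvo\v{r}\'ak and P. Wollan, {\it A structure theorem for strong immersions}, J. Graph Theory 83 (2016); arXiv:1411.0522.

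\bibitem{ep} P. Erd\H{o}s and L. P\'osa, {\it On independent circuits contained in a graph}, Canad. J. Math. 17 (1965).

\bibitem{gkrt} A. C. Giannopoulou, O. Kwon, J.-F. Raymond and D. M. Thilikos, {\it Packing and covering immersion-expansions of planar sub-cubic graphs}, European J. Combin. 65 (2017); arXiv:1602.04042.

\bibitem{kk} N. Kakimura and K. Kawarabayashi, {\it The Erd\H{o}s-P\'osa property for edge-disjoint immersions in 4-edge-connected graphs}, J. Combin. Theory Ser. B 131 (2018).

\bibitem{l-imm} C.-H. Liu, {\it Packing and covering immersions in 4-edge-connected graphs}, J. Combin. Theory Ser. B 151 (2021); arXiv:1505.00867.

\bibitem{l-half} C.-H. Liu, {\it Packing topological minors half-integrally}, J. London Math. Soc. 106 (2022); arXiv:1707.07221.

\bibitem{mw} D. Marx and P. Wollan, {\it Immersions in highly edge connected graphs}, SIAM J. Discrete Math. 28 (2014); arXiv:1305.1331.

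\bibitem{rsV} N. Robertson and P. D. Seymour, {\it Graph minors. V. Excluding a planar graph}, J. Combin. Theory Ser. B 41 (1986).

\bibitem{rsXIII} N. Robertson and P. D. Seymour, {\it Graph minors. XIII. The disjoint paths problem}, J. Combin. Theory Ser. B 63 (1995).

\bibitem{w} P. Wollan, {\it The structure of graphs not admitting a fixed immersion}, J. Combin. Theory Ser. B 110 (2015); arXiv:1302.3867.

\end{thebibliography}

\end{document}
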